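\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{problem}{Main Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\K}{\mathscr K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Subsonic flows in infinitely long nozzles]{Three dimensional subsonic flows with vorticity in infinitely long nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady subsonic flows of the Euler system and of the self-gravitating Euler--Poisson system in infinitely long three dimensional nozzles without symmetry. When the pseudo-Bernoulli function is constant, we construct smooth flows in the whole nozzle with prescribed small streamwise vorticity. When it is not constant, we show that the two dimensional existence theory fails for arbitrarily small data. In some smooth periodic nozzles no flow stays near the irrotational one. In smooth nozzles with straight ends, nearby Euler flows with parallel far fields generically do not exist. In a slightly bent nozzle with triangular section there is no classical subsonic flow at all. The main tools are a logarithmic estimate for a nonlinear div--curl system and exact identities for the circulation.
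\end{abstract}

\maketitle

\section{Introduction and Main Results}

A steady inviscid gas moving under its own gravity obeys the Euler--Poisson system
\begin{equation}\label{EP}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p=-\rho\nabla\Phi,\qquad \Delta\Phi=G\rho .
\end{equation}
Here $\rho>0$, $\bu$, $p=\rho^\gamma$ and $\Phi$ are the density, velocity, pressure and potential, and $\gamma>1$, $G\ge0$ are constants. For $G=0$ we put $\Phi=0$ and obtain the Euler system. Variable entropy is treated in Remark \ref{entropy}. The sound speed, the vorticity and the pseudo-Bernoulli function are
\[
c=\sqrt{\gamma\rho^{\gamma-1}},\qquad \omega=\curl\bu,\qquad \K=\frac{|\bu|^2}{2}+\frac{c^2}{\gamma-1}+\Phi .
\]
A flow is \emph{subsonic} if $|\bu|<c$.

Bae, Duan and Xie \cite{BDX} proved the structural stability of subsonic self-gravitating flows in a two dimensional duct of limited length. Global uniqueness in bounded nozzles is studied in \cite{BDX2}, and finite three dimensional cylinders in \cite{Cyl}. For three dimensional Euler flows with vorticity in bounded domains, see \cite{Alber,CX2,Weng}. The constants in these existence results depend on the length of the domain.

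The problem in an infinitely long nozzle goes back to Bers \cite{Bers}. For irrotational Euler flows it was solved in all dimensions by Du, Xin and Yan \cite{DXY}. In two dimensions, Xie and Xin \cite{XX} proved that a small variation of the upstream Bernoulli function produces a subsonic flow which becomes parallel at both ends. There are extensions to large vorticity \cite{DXX,CHWX}, periodic nozzles \cite{CX1} and axisymmetric flows \cite{DD}. All of them use a stream function, and hence a symmetry. To our knowledge it has been open whether this theory holds for three dimensional rotational flows without symmetry. We show that existence survives when $\K$ is constant, and that the theory fails in general when it is not.

\subsection{Nozzles and background flows}
Let $\Sigma\subset\R^2$ be a smooth, bounded, simply connected domain. A \emph{nozzle} is a domain $\Om=\Theta(\R\times\Sigma)\subset\R^3$, where $\Theta$ is a diffeomorphism up to the boundary and all derivatives of positive order of $\Theta$ and $\Theta^{-1}$ are bounded. Write $\Theta^{-1}=(s,y)$ and $\Sigma_t=\{s=t\}$. On the wall $\Gamma_w=\partial\Om$, with unit normal $\bn_w$, we impose
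\begin{equation}\label{BC}
\bu\cdot\bn_w=0,\qquad \Phi=0 .
\end{equation}
The insulated wall of \cite{BDX} is unsuitable here, since the flux of $\nabla\Phi$ through $\Sigma_t$ would grow with the enclosed mass.

We write $\|f\|_{\beta,t}$ for the $C^\beta$ norm on $\{|s-t|<1\}$, so that $C^{3/2}=C^{1,1/2}$, and $\|f\|_\beta=\sup_t\|f\|_{\beta,t}$. A prime on a vector or an operator refers to the variables $(x_2,x_3)$. Let $\lambda_\Om>0$ be the bottom of the Dirichlet spectrum of $-\Delta$ in $\Om$.

\begin{definition}
A \emph{background flow} is an irrotational solution $(\bar\rho,\bar\bu,\bar\Phi)$ of \eqref{EP}, \eqref{BC}, bounded with all its derivatives, such that $\bar\rho$, $\bar c^2-|\bar\bu|^2$ and $\bar\bu\cdot\nabla s$ have positive lower bounds and
\begin{equation}\label{Jeans}
G\,\sup_\Om\frac{\bar\rho}{\bar c^2-|\bar\bu|^2}<\lambda_\Om .
\end{equation}
Its pseudo-Bernoulli function is a constant $\bar\K$.
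\end{definition}

Condition \eqref{Jeans} is the hypothesis of \cite{BDX} with the width of the nozzle in place of its length. For $G=0$, each uniformly subsonic flow of \cite{DXY} with $\inf\bar\bu\cdot\nabla s>0$ is a background flow. Lemma \ref{linear} and the implicit function theorem give background flows near any uniform subsonic flow, in all nozzles close to a cylinder and for all small $G$.

\subsection{Main theorems}

\begin{problem}
Fix a background flow. Given small data for $\K-\bar\K$ and for the streamwise vorticity, on $\Sigma_0$ or at upstream infinity, find a subsonic solution of \eqref{EP}, \eqref{BC} in all of $\Om$ with the mass flux of the background flow.
\end{problem}

\begin{theorem}[Existence]\label{T1}
For every background flow there are $\eps_0,\lambda,C>0$ with the following properties.

\emph{(a)} Let $\alpha_0\in C^\infty(\ol{\Sigma_0})$ and $\sup|\alpha_0|\le\eps\le\eps_0$. Then \eqref{EP}, \eqref{BC} has a uniformly subsonic solution in $C^\infty(\ol\Om)$ with the mass flux of the background flow, $\K=\bar\K$, and $\omega=\alpha_0\rho\bu$ on $\Sigma_0$. It satisfies
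\begin{gather}
\|(\rho,\bu,\Phi)-(\bar\rho,\bar\bu,\bar\Phi)\|_{1/2}+\|\omega\|_0\le C\eps,\label{est1}\\
|\nabla\bu|\le C\big(1+\eps\log(2+\sup|\nabla\alpha_0|)\big)\,e^{C\eps|s|}.\label{est2}
\end{gather}

\emph{(b)} Let $G=0$, let $\Theta$ be the identity for $s\le0$, and let $\bar\bu\to Ue_1$ as $s\to-\infty$. Let $\bu_-$ be the velocity of an $x_1$-independent solution in $\R\times\Sigma$ with the same mass flux, with $\K=\bar\K$, and with $\|\bu_--Ue_1\|_3\le\eps\le\eps_0$. Then there is a uniformly subsonic solution in $C^{3/2}_{loc}(\ol\Om)$ with $\K=\bar\K$ which satisfies \eqref{est1} and $|\bu-\bu_-|\le Ce^{\lambda s}$ for $s\le0$.
\end{theorem}

No derivative of $\alpha_0$ has to be small in (a). In a circular pipe, every small smooth swirl profile determines a state $\bu_-$ as in (b).

The next theorem shows that constancy of $\K$ cannot be replaced by smallness of its variation. Suppose that $\Theta(s+\ell,y)=\Theta(s,y)+\ell e_1$ and that the background flow is $\ell$-periodic in $x_1$. Following its streamlines on the wall for one period gives a return map $\Pi$ of $\partial\Sigma_0$ and a return time $\bar T$. Consider the condition
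\begin{itemize}
\item[(H)] $\Pi$ has exactly four fixed points $r_1,a_1,r_2,a_2$, in cyclic order. They are hyperbolic, the $a_i$ attract, the $r_i$ repel, and $\bar T(a_1)\ne\bar T(a_2)$.
\end{itemize}

\begin{theorem}[Periodic nozzles]\label{T2}
\emph{(a)} Assume \emph{(H)}, and let $b\in C^1(\partial\Sigma_0)$ with $b(r_1)\neq b(r_2)$. There are $\delta,C>0$ such that, for $0<|\eps|\le1$, no $C^1$ solution in $\ol\Om\cap\{0\le s\le C/|\eps|\}$ satisfies both $\K=\bar\K+\eps b$ on $\partial\Sigma_0$ and $|\bu-\bar\bu|\le\delta$ on the wall.

\emph{(b)} There are smooth periodic nozzles arbitrarily close to a circular pipe which carry background flows satisfying \emph{(H)}, for $G=0$ and for all small $G>0$.
\end{theorem}

Now let $G=0$. Suppose that, for $\pm s$ large, $s=x_1$ and the section is a fixed domain $\Sigma_\pm$, and that $\bar\bu\to U_\pm e_1$ as $s\to\pm\infty$. Label the streamlines of $\bar\bu$ by their upstream limits $y\in\ol{\Sigma_-}$, and let $\bar T_X(y)$ be the travel time from $x_1=-X$ to $x_1=X$. The \emph{drift}
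\[
\tau(y)=\lim_{X\to\infty}\big(\bar T_X(y)-X/U_--X/U_+\big)
\]
exists and is $C^1$, by the exponential convergence proved in Lemma \ref{compare}.

\begin{theorem}[Nozzles with straight ends]\label{T3}
\emph{(a)} Let $\beta\in(0,1)$, and let $b\in C^1(\ol{\Sigma_-})$ satisfy $db\wedge d\tau\not\equiv0$. There is $\delta>0$ such that, for every $\eps\ne0$, no solution with $\|(\rho,\bu)-(\bar\rho,\bar\bu)\|_{1+\beta}\le\delta$ has the uniform limits
\begin{equation}\label{far}
\K\to\bar\K+\eps b\quad(x_1\to-\infty),\qquad (\bu',p)\to(0,p_\pm)\quad(x_1\to\pm\infty)
\end{equation}
with constants $p_\pm$.

\emph{(b)} Deform a cylinder with a uniform subsonic flow by $\mathrm{id}+\eta\Xi$, where $\Xi$ is smooth, compactly supported and not everywhere tangent to the wall. For small $\eta\neq0$ the drift is not constant. Thus \emph{(a)} applies to an open dense set of $b$.
\end{theorem}

In the planar and axisymmetric settings, $b$ and $\tau$ depend on the same single variable, so this obstruction vanishes.

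If the wall has an acute edge, no closeness to a background flow is needed. Let $\Gamma(s)$, $s\in\R$, be a smooth plane curve parametrized by arc length, with Frenet frame $(\mathbf t,\bn,\mathbf b)$ and curvature $\kappa\ge0$, $\kappa\not\equiv0$. Let $\Sigma$ be a triangle with a vertex at $0$, whose sides there have directions $d_1=(1,0)$ and $d_2=(\cos\theta,\sin\theta)$, with $0<\theta<\pi/2$. Assume that
\[
\Om=\{\Gamma(s)+y_2\bn(s)+y_3\mathbf b:\ s\in\R,\ (y_2,y_3)\in\Sigma\}
\]
is an embedded tube.

\begin{theorem}[Nozzles with an edge]\label{T4}
Consider $C^1(\ol\Om)$ solutions of the first two equations in \eqref{EP}, tangent to the wall, such that $|\bu|$, $\rho$ and $1/\rho$ are bounded on $\Gamma$ and
\begin{equation}\label{sector}
d_1\cdot\nabla_y\K\le0<d_2\cdot\nabla_y\K\quad\text{at }\Gamma(0).
\end{equation}

\emph{(a)} For every such solution, $|\omega|$ grows at least exponentially along one end of $\Gamma$.

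\emph{(b)} If $e^{\lambda|s|}\kappa(s)\to\infty$ as $|s|\to\infty$ for every $\lambda>0$, then there is no such solution.
\end{theorem}

For $G=0$ the bounds on $\Gamma$ hold for every subsonic flow, by Bernoulli's law. Take $\kappa=\eta(1+s^2)^{-2}$ with $\eta$ small, so that the nozzle is asymptotically straight. Then for no $\eps>0$ is there a classical subsonic Euler flow with $\K=\bar\K+\eps y_3$ on $\Sigma_0$, whatever the other data are.

\begin{remark}\label{entropy}
Let $G=0$. If $S$ is constant along the streamlines of a solution, then $(e^{-S/\gamma}\rho,\ e^{S/2\gamma}\bu,\ p)$ solves the full Euler system with entropy $S$ and the same Mach number. Every classical solution of that system arises in this way. This is the substitution principle of Munk and Prim \cite{MP}, and under it $\K$ is an increasing function of the stagnation pressure. So Theorem \ref{T1}(a) gives flows with arbitrary smooth entropy on $\Sigma_0$ and constant stagnation pressure, while Theorems \ref{T2}--\ref{T4} concern nonconstant stagnation pressure.
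\end{remark}

\begin{remark}
Uniqueness is not claimed in Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} exclude only flows near the background. For a fixed smooth nozzle with straight ends, we do not decide whether flows with nonconstant $\K$ exist once the far field conditions are dropped.
\end{remark}

The heuristic reason for the dichotomy is that a weak transverse flow in a long nozzle behaves like a two dimensional incompressible flow. The variable $s$ is its time, and its density is determined by $\K$. For constant $\K$ we combine an iteration of the type used for force-free fields \cite{BA,KNW} with a logarithmic estimate in the spirit of \cite{BKM}. The problem is elliptic in $s$, so there is no continuation argument, and the growth bound is built into the iteration set instead. The negative results use the secondary vorticity formula of Hawthorne \cite{Haw}, the drift of Darwin and Lighthill \cite{Dar,Light}, and the flow force as in Benjamin \cite{Ben}. Theorems \ref{T2} and \ref{T4} were suggested by two results on the time dependent Boussinesq system: the growth of boundary circulation in Kiselev, Park and Yao \cite{KPY}, and the corner singularities of Elgindi and Jeong \cite{EJ}.

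Section \ref{s2} rewrites the system in terms of the vorticity, and Section \ref{s3} solves a linear problem in the infinite nozzle. Theorem \ref{T1} is proved in Section \ref{s4}, and Theorems \ref{T2}--\ref{T4} in Section \ref{s5}. Unless stated otherwise, constants depend only on the nozzle and the background flow.

\section{Vorticity formulation for the problem}\label{s2}

For $C^1$ flows with $\Div(\rho\bu)=0$, the momentum equation is equivalent to
\begin{equation}\label{Crocco}
\bu\times\omega=\nabla\K .
\end{equation}
In particular $\K$ is constant along streamlines. If $\K=\bar\K$ and $\bu\ne0$, then \eqref{Crocco} and $\Div\omega=0$ become
\begin{equation}\label{Belt}
\omega=\alpha\rho\bu,\qquad \bu\cdot\nabla\alpha=0,\qquad
\rho=R(\bu,\Phi):=\Big[\frac{\gamma-1}{\gamma}\Big(\bar\K-\frac{|\bu|^2}2-\Phi\Big)\Big]^{\frac1{\gamma-1}} .
\end{equation}
For general $\K$ we use the following form of Kelvin's theorem.

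\begin{lemma}\label{Kelvin}
Let $\mathcal C$ be a closed $C^1$ curve in the closure of the domain of a $C^1$ solution, and let $T\in C^1(\mathcal C)$. Move each point of $\mathcal C$ along its streamline for the time $T$, obtaining a curve $\mathcal C_T$. Then
\begin{equation}\label{circ}
\oint_{\mathcal C_T}\bu\cdot dx-\oint_{\mathcal C}\bu\cdot dx=-\oint_{\mathcal C}T\,d\K .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y(t,\theta)$ be the position at time $t$ of the point $\mathcal C(\theta)$. By Stokes' theorem, the left side is the integral of $\omega\cdot(Y_t\times Y_\theta)$ over $0\le t\le T(\theta)$. By \eqref{Crocco} the integrand equals $-\partial_\theta\K(Y)$, which is independent of $t$.
\end{proof}

Taking $T$ constant and using conservation of mass, we see that $\omega/\rho$ is transported by the differential of the flow map. By continuity this holds up to the boundary. Thus along every streamline
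\begin{equation}\label{Cauchy}
\frac{d}{dt}\frac{\omega}{\rho}=\frac\omega\rho\cdot\nabla\bu .
\end{equation}

\section{Linear boundary value problem}\label{s3}

Let $\mathcal T$ consist of the functions $\zeta\in H^1_{loc}(\ol\Om)$ whose gradient has compact support. Such a function may equal different constants at the two ends. Hence $\int m\cdot\nabla\zeta=0$ for all $\zeta\in\mathcal T$ means that $m$ is divergence free, is tangent to the wall, and has zero flux.

Put $\sigma=\bar\rho/\bar c^2$. Linearizing the continuity and Poisson equations, with $\rho=R(\bu,\Phi)$, leads to
\begin{equation}\label{lin}
\begin{cases}
\displaystyle\int_\Om\big(\bar\rho\nabla\phi-\sigma(\bar\bu\cdot\nabla\phi+\Psi)\bar\bu-F\big)\cdot\nabla\zeta=0\quad\text{for all }\zeta\in\mathcal T,\\[2mm]
\Delta\Psi+G\sigma(\bar\bu\cdot\nabla\phi+\Psi)=Gf,\qquad \Psi=0\ \text{ on }\Gamma_w .
\end{cases}
\end{equation}
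For $G=0$ we put $\Psi=0$ and omit all terms containing it.

\begin{lemma}\label{linear}
There are $\lambda,C>0$ such that, if $\|(F,f)\|_{1/2}<\infty$, then \eqref{lin} has a unique solution $(\nabla\phi,\Psi)$ with $\|(\nabla\phi,\Psi)\|_{1/2}<\infty$, and
\begin{equation}\label{linest}
\|\nabla\phi\|_{1/2,t}+\|\Psi\|_{5/2,t}\le C\sup_{t'}e^{-\lambda|t-t'|}\|(F,f)\|_{1/2,t'} .
\end{equation}
\end{lemma}

\begin{proof}
Step 1. Let $M=|\bar\bu|/\bar c$. For small $d>0$, Cauchy's inequality gives
\[
\sigma(\bar\bu\cdot\nabla\phi+\Psi)^2\le\frac{M^2}{M^2+d}\,\bar\rho|\nabla\phi|^2+\frac{\sigma}{1-M^2-d}\Psi^2 .
\]
Since $\sigma/(1-M^2)=\bar\rho/(\bar c^2-|\bar\bu|^2)$, condition \eqref{Jeans} shows that the quadratic form
\[
\int_\Om\bar\rho|\nabla\phi|^2-\sigma(\bar\bu\cdot\nabla\phi+\Psi)^2+G^{-1}|\nabla\Psi|^2
\]
is coercive on $\{\nabla\phi\in L^2\}\times H^1_0$. The Lax--Milgram theorem therefore solves \eqref{lin} for compactly supported data.

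Step 2. Let $\langle\phi\rangle(s)$ be the mean of $\phi$ in $y$. For a Lipschitz weight $\varpi(s)$, set
\begin{equation}\label{test}
\zeta=\varpi(\phi-\langle\phi\rangle)+\int_0^s\varpi\langle\phi\rangle'\,ds,
\quad\text{so that}\quad
\nabla\zeta=\varpi\nabla\phi+\varpi'(\phi-\langle\phi\rangle)\nabla s .
\end{equation}
If $\varpi$ has compact support, then $\zeta\in\mathcal T$. By a cutoff we may take $\varpi=e^{-4\lambda|s-t|}$ for any solution bounded in $L^2$ uniformly on unit slabs.

Test the two equations with $\zeta$ and $-G^{-1}\varpi\Psi$, and add them. Use the inequality of Step 1, and apply the definition of $\lambda_\Om$ to $\sqrt\varpi\,\Psi$. By Poincar\'e's inequality on the sections, the terms containing $\varpi'$ can be absorbed when $\lambda$ is small. Thus
\[
\int_\Om\varpi\big(|\nabla\phi|^2+|\nabla\Psi|^2+\Psi^2\big)\le C\int_\Om\varpi\big(|F|^2+f^2\big).
\]
This proves uniqueness. Truncating the data and taking a weak limit proves existence.

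Step 3. The second equation bounds $\Psi$ locally in $H^2\subset C^{1/2}$. The Schauder estimate for conormal problems in divergence form \cite{Lie} then bounds $\nabla\phi$ locally in $C^{1/2}$. Returning to the second equation gives $\Psi\in C^{5/2}$. Together with Step 2, this is \eqref{linest}.
\end{proof}

\section{Existence for nonlinear problems}\label{s4}

\subsection{Flows with prescribed curl}
Consider the problem
\begin{equation}\label{NL}
\begin{gathered}
\rho=R(\bu,\Phi),\qquad \int_\Om(\rho\bu-\bar\rho\bar\bu)\cdot\nabla\zeta=0\quad\text{for all }\zeta\in\mathcal T,\\
\Delta\Phi=G\rho,\qquad \Phi=0\ \text{ on }\Gamma_w.
\end{gathered}
\end{equation}

\begin{proposition}\label{divcurl}
There are $\eps_1,\eps_2,C>0$ with the following property. Let $J$ be locally Lipschitz on $\ol\Om$, divergence free and tangent to the wall, with $|J|\le\eps\le\eps_2$. Then \eqref{NL} has exactly one solution with $\curl\bu=J$ and $\|(\bu-\bar\bu,\Phi-\bar\Phi)\|_{1/2}\le\eps_1$. This norm is at most $C\eps$. With $H_t=2+\sup_{|t'-t|\le2}\|J\|_{1/2,t'}$, we have
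\begin{equation}\label{log}
\|\bu\|_{3/2,t}\le CH_t,\qquad \|\bu\|_{1,t}+\|\rho\bu\|_{1,t}\le C(1+\eps\log H_t).
\end{equation}
If $J\in C^{k+1/2}_{loc}(\ol\Om)$ for an integer $k$, then $\bu\in C^{k+3/2}_{loc}(\ol\Om)$.
\end{proposition}

\begin{proof}
Step 1. Let $w$ be a vector field with $\|w\|_{1/2}$ small, and put $\bu=\bar\bu+w+\nabla\phi$, $\Phi=\bar\Phi+\Psi$. Then \eqref{NL} takes the form \eqref{lin}. Here $(F,f)$ is a linear expression in $w$ plus a smooth remainder which is quadratic in $(w,\nabla\phi,\Psi)$. Since $C^{1/2}$ is an algebra, Lemma \ref{linear} and the contraction principle give a solution, unique in a fixed small ball. Denote its velocity by $\mathcal U(w)$. Then $\mathcal U(0)=\bar\bu$, $\|\Psi\|_{5/2}\le C\|w\|_{1/2}$, and
\begin{equation}\label{Lip}
\|\mathcal U(w)-\mathcal U(\tilde w)\|_{1/2}\le C\|w-\tilde w\|_{1/2}.
\end{equation}

Step 2. We claim that every such solution satisfies
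\begin{equation}\label{reg}
\|\bu\|_{3/2,t}\le C\Big(1+\sup_{|t'-t|\le2}\|\curl\bu\|_{1/2,t'}\Big)
\end{equation}
whenever the right side is finite. On a smooth bounded contractible domain, a closed form of class $C^{k+1/2}$ has a primitive of class $C^{k+3/2}$, with a linear bound \cite[Chapter 8]{CDK}. Apply this on a translate of a fixed smooth domain lying between $(-2,2)\times\Sigma$ and $(-3,3)\times\Sigma$. There $\bu=v+\nabla\psi$, where the $C^{3/2}$ norm of $v$ is bounded by the right side of \eqref{reg}.

The function $\psi$ solves $\Div(R(v+\nabla\psi,\Phi)(v+\nabla\psi))=0$ with the conormal boundary condition. Flatten the wall and take tangential difference quotients. They solve linear conormal problems whose coefficients are uniformly elliptic and uniformly bounded in $C^{1/2}$, because $\bu$ is subsonic and bounded in $C^{1/2}$. The forcing is the divergence of a field with $C^{1/2}$ norm at most $C(1+\|v\|_{C^{3/2}})$. The Schauder estimate controls the second derivatives of $\psi$ containing a tangential direction, and the equation controls the remaining one. The interior estimate is the same. This proves \eqref{reg}. Further differentiation gives the higher regularity.

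Step 3. Pull $J$ back to $\R\times\Sigma$ as a $2$-form and extend it by zero. By the tangency condition, the result $\hat J$ is bounded and divergence free in $\R^3$. Let $S_k$ be smooth Littlewood--Paley cutoffs to frequencies $\lesssim2^k$, and put $I=S_0\hat J$. Define
\begin{gather*}
w_0=\Big(\int_0^{y_3}I_2(s,y_2,r)\,dr-\int_0^{y_2}I_3(s,r,0)\,dr,\ -\int_0^{y_3}I_1(s,y_2,r)\,dr,\ 0\Big),\\
w_k=w_0+\curl(-\Delta)^{-1}(S_k-S_0)\hat J .
\end{gather*}
Then $\curl w_k=S_k\hat J$. On $\R\times\Sigma$, the field $w_0$ and all its derivatives are $O(\eps)$. Bernstein's inequality gives $|\nabla^j(w_{k+1}-w_k)|\le C_j\eps2^{(j-1)k}$. Transfer these fields to $\Om$ as $1$-forms. They converge to a field $w$ with $\curl w=J$, and
\[
\|w-w_k\|_{1/2}\le C\eps2^{-k/2},\qquad \|w_k\|_{3/2}\le C\eps2^{k/2}.
\]
Thus $\bu=\mathcal U(w)$ is the required solution. Any other small solution differs from $\bar\bu+w$ by a small gradient, so it equals $\bu$ by Step 1.

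Step 4. Let $\bu_k=\mathcal U(w_k)$. By \eqref{Lip} and \eqref{reg},
\[
\|\bu-\bu_k\|_{1/2}\le C\eps2^{-k/2},\qquad \|\bu_k\|_{3/2}\le C(1+\eps2^{k/2}).
\]
The interpolation inequality $\|g\|_{1,t}^2\le C\|g\|_{1/2,t}\|g\|_{3/2,t}$ gives
\[
\|\bu_{k+1}-\bu_k\|_1\le C(2^{-k/4}+\eps),\qquad\text{hence}\qquad \|\bu_n\|_1\le C(1+\eps n).
\]
Choose $n$ with $2^{n/2}$ comparable to $H_t$. Interpolating again,
\[
\|\bu-\bu_n\|_{1,t}^2\le C2^{-n/2}\big(H_t+2^{n/2}\big)\le C .
\]
Since $\nabla\Phi$ is bounded, \eqref{log} follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(a)}
Let $\bar m=\bar\rho\bar\bu$ and $L_0=\sup|\nabla\alpha_0|$. Fix $\delta>0$ so small that $|m-\bar m|\le\delta$ implies a fixed positive lower bound for $m\cdot\nabla s$. For $0<\nu\le1\le A$, to be chosen, let $\mathcal M$ be the set of locally Lipschitz fields on $\ol\Om$ with
\[
\Div m=0,\qquad m\cdot\bn_w=0,\qquad |m-\bar m|\le\delta,\qquad |\nabla m|\le Ae^{\nu|s|}.
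\]
This set is convex, and it is compact for locally uniform convergence.

Given $m\in\mathcal M$, solve $m\cdot\nabla\alpha=0$ with $\alpha=\alpha_0$ on $\Sigma_0$. The characteristics satisfy $dy/ds=V(s,y)$, where $V$ is tangent to $\partial\Sigma$ and has Lipschitz constant at most $CAe^{\nu|s|}$. Each of them meets $\ol{\Sigma_0}$ exactly once. Gronwall's inequality gives
\[
|\alpha|\le\eps,\qquad |\nabla\alpha|\le CL_0\exp\big(CA\nu^{-1}e^{\nu|s|}\big).
\]
The field $J=\alpha m$ is divergence free and tangent to the wall. It satisfies $|J|\le C\eps$ and
\[
\log H_t\le C\big(\log(2+L_0)+A\nu^{-1}e^{\nu|t|}\big).
\]
Let $(\bu,\Phi)$ be given by Proposition \ref{divcurl}, and put $\mathcal J(m)=\rho\bu$. Then $|\mathcal J(m)-\bar m|\le C\eps\le\delta$ for small $\eps_0$, and
\[
|\nabla\mathcal J(m)|\le C_1\big(1+\eps\log(2+L_0)+\eps A\nu^{-1}e^{\nu|s|}\big).
\]
The constant $C_1\ge1+\sup|\nabla\bar m|$ is independent of $A,\nu,\eps$ and $L_0$. Choose
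\[
\nu=2C_1\eps,\qquad A=2C_1\big(1+\eps\log(2+L_0)\big).
\]
Then $\bar m\in\mathcal M$ and $\mathcal J(\mathcal M)\subset\mathcal M$.

If $m_j\to m$ in $\mathcal M$, then the characteristics converge, and so $J_j\to J$ locally uniformly. The solutions $(\bu_j,\Phi_j)$ are bounded in $C^{1/2}$. Every locally uniform limit of them solves \eqref{NL} with curl $J$ and lies in the ball where uniqueness holds. Hence $\mathcal J$ is continuous, and it has a fixed point by the Schauder--Tychonoff theorem.

The fixed point solves \eqref{Belt} and \eqref{NL}, hence \eqref{EP} and \eqref{BC}. Proposition \ref{divcurl} gives \eqref{est1}, \eqref{est2} and $\bu\in C^{3/2}_{loc}$. If $\bu\in C^{k+1/2}_{loc}$ with $k\ge1$, the transport equation gives $\alpha\in C^{k+1/2}_{loc}$, and then $\bu\in C^{k+3/2}_{loc}$. So the solution is smooth. \qed

\subsection{Proof of Theorem \ref{T1}(b)}
Write $m_-=\rho_-\bu_-$ and $J_-=\curl\bu_-=\alpha_-m_-$. Then $m_-\cdot\nabla\alpha_-=0$ and $\|\alpha_-\|_2\le C\eps$.

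\begin{lemma}\label{compare}
There are $\lambda,C_2>0$ such that, if $J$ in Proposition \ref{divcurl} satisfies $|J-J_-|+|\nabla(J-J_-)|\le e^{\lambda s}$ for $s\le0$, then
\[
\|\bu-\bu_-\|_{3/2,t}+\|\rho\bu-m_-\|_{3/2,t}\le C_2e^{\lambda t}\quad\text{for }t\le-7 .
\]
In particular, taking $J=0$ and $\bu_-=Ue_1$, the background flow converges exponentially.
\end{lemma}

\begin{proof}
For $s\le0$, the field $w=\int_{-\infty}^s(J-J_-)\times e_1\,ds$ satisfies $\curl w=J-J_-$ and $|w|\le Ce^{\lambda s}$. So $v:=\bu-\bu_-=w+\nabla\phi$. We have $\rho\bu-m_-=\mathbf a v$, where $\mathbf a$ is the average of $\rho(I-\bu\otimes\bu/c^2)$ over the segment joining the two velocities. This segment lies in a fixed ball of subsonic velocities, so $\mathbf a$ is uniformly positive.

The field $\mathbf av$ is divergence free, tangent to the wall, and has zero flux. Test it with \eqref{test} for $\varpi=\varsigma(s)^2e^{-4\lambda|s-t|}$, where the cutoff $\varsigma$ equals $1$ for $s\le-1$ and $0$ for $s\ge0$. For small $\lambda$ this gives
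\[
\int\varpi|v|^2\le Ce^{4\lambda t}+C\int\varpi|w|^2\le Ce^{2\lambda t}.
\]
By \eqref{log}, $\mathbf a$ is bounded in $C^{3/2}$ on $\{s\le-3\}$. Apply the local estimate from Step 2 of the proof of Proposition \ref{divcurl} to the linear system $\curl v=J-J_-$, $\Div(\mathbf av)=0$. It upgrades the $L^2$ bound to the stated one.
\end{proof}

Define $\mathcal M$ as before, with $L_0=1$ and with $\eps$ replaced by $C\eps$. Let $\mathcal M'$ be the compact convex subset on which
\[
|m-m_-|+|\nabla(m-m_-)|\le A_0e^{\lambda s}\quad\text{for }s\le0 .
\]
Choose $A_0$ independent of $\eps$, and so large that this condition follows from Lemma \ref{compare} for $s\le-7$ and from $m\in\mathcal M$ for $-7\le s\le0$.

The set $\mathcal M'$ is not empty. Indeed, let $n$ be the difference between $m_-$ and the upstream limit of $\bar m$. Solve $\Delta'g=n_1$ in $\Sigma$ with zero Neumann data, which is possible because the fluxes agree. Then $\bar m+\varsigma n-\varsigma'\nabla'g\in\mathcal M'$.

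For $m\in\mathcal M'$ and $s\le0$, put $\alpha=\alpha_-+\tilde\alpha$. Here $\tilde\alpha$ is obtained by integrating
\[
m\cdot\nabla\tilde\alpha=-(m-m_-)\cdot\nabla\alpha_-
\]
along characteristics from $s=-\infty$. Thus $\alpha$ is the upstream limit of $\alpha_-$ along each characteristic, and $|\alpha|\le C\eps$. The slope field $V$ has Lipschitz constant at most $C\eps+CA_0e^{\lambda s}$. If $C\eps<\lambda/2$, Gronwall's inequality yields
\[
|\tilde\alpha|+|\nabla\tilde\alpha|\le C(A_0)\,\eps e^{\lambda s}.
\]
Continue $\alpha$ to $s>0$ by transport. For small $\eps$, its trace on $\Sigma_0$ has Lipschitz constant at most $1$, and $J=\alpha m$ satisfies the hypothesis of Lemma \ref{compare}. So $\mathcal J$ maps $\mathcal M'$ into itself. It is continuous as before, using dominated convergence for $\tilde\alpha$. A fixed point is the required flow. \qed

\section{Nonexistence for nonlinear problems}\label{s5}

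We shall use Darwin's identity. Suppose that an arc of a streamline of $\bu=\nabla\varphi$ is covered in time $T$, and let brackets denote increments along it. Expanding the square gives, for any constant $U$,
\begin{equation}\label{Darwin}
U^2T=2U[x_1]-[\varphi]+\int_0^T|\bu-Ue_1|^2\,dt .
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
(a) Suppose that a solution with the stated properties exists for $0\le s\le n\ell$. Let $T_n$ be the travel time along the wall from $\partial\Sigma_0$ to $\partial\Sigma_{n\ell}$. The wall streamlines map the first curve diffeomorphically onto the second, and $\bu$ is bounded on the wall. So Lemma \ref{Kelvin} gives
\begin{equation}\label{bounded}
|\eps|\,\Big|\oint_{\partial\Sigma_0}T_n\,db\Big|\le C .
\end{equation}
Over each period, the return map and return time of $\bu$ differ from $\Pi$ and $\bar T$ by $O(\delta)$. This follows from Gronwall's inequality using only the Lipschitz constant of $\bar\bu$.

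Remove from $\partial\Sigma_0$ the $h$-neighborhoods of $r_1$ and $r_2$, and let $I_i$ be the remaining arc containing $a_i$. Fix $h$ small, and then $\delta$ small in terms of $h$. By (H), each streamline starting in $I_i$ reaches the $h$-neighborhood of $a_i$ within $n_0(h)$ periods, and is in that neighborhood after every later period. Therefore $T_n=n\bar T(a_i)+O(hn+n_0)$ on $I_i$, while $T_n\le Cn$ everywhere. It follows that
\[
\oint T_n\,db=n\big(\bar T(a_1)-\bar T(a_2)\big)\big(b(r_2)-b(r_1)\big)+O(hn+n_0),
\]
with constants depending on $b$ but not on $h$. For small $h$, \eqref{bounded} forces $n\le C/|\eps|$.

(b) First let $G=0$, and fix a uniform flow $Ue_1$ with Mach number $M\in(0,1)$. Let $D$ be the unit disk, and write $z=x_2+ix_3=re^{i\theta}$. For $k>0$, let $P$ and $Q$ solve $\Delta'g=(1-M^2)k^2g$ in $D$, with the boundary values of
\[
P^0=\mathrm{Re}\,(z+z^2/2),\qquad Q^0=\mathrm{Re}\,z^4/12 .
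\]
Then $(P,Q)\to(P^0,Q^0)$ in $C^\infty(\ol D)$ as $k\to0$. Put $\ell=2\pi/k$ and
\[
\chi=P\cos kx_1+Q\sin kx_1,\qquad \Om=\{r<1+\eta\,\partial_r\chi(x_1,1,\theta)\}.
\]
Subscripts on $\chi,P,Q$ will denote partial derivatives, and a bar the mean over a period in $x_1$.

For small $\eta$, the implicit function theorem gives a subsonic potential flow with the same Bernoulli constant and with $\varphi-Ux_1$ periodic. Indeed, the linearized problem is the periodic Neumann problem for $(1-M^2)\partial_1^2+\Delta'$, which is invertible modulo constants. The flow depends smoothly on $\eta$, and the linearized wall condition gives
\[
\varphi=U\big(x_1+\eta\chi_1+\eta^2\psi+O(\eta^3)\big)
\]
for some periodic $\psi$. Streamlines satisfy
\[
\frac{dx'}{dx_1}=\eta\nabla'\chi_1+\eta^2\big(\nabla'\psi-\chi_{11}\nabla'\chi_1\big)+O(\eta^3).
\]
Their first order displacement is $\nabla'\chi-\nabla'\chi|_{x_1=0}$. Inserting this and integrating over a period, we find that the return map of the whole section is $\mathrm{id}+\eta^2\ell\,\mathbf d+O(\eta^3)$, in $C^1$ up to the boundary, where
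\[
\mathbf d=\nabla'\ol\psi-\sum_{j=1}^3\ol{\chi_{1j}\nabla'\chi_j}.
\]
The return map preserves the measure $\rho u_1\,dx'$ and the boundary of the section. Hence $\mathbf d$ is divergence free and tangent to $\partial D$. With $\{f,g\}=f_2g_3-f_3g_2$, we compute
\[
k^{-1}\curl'\mathbf d=\{P_2,Q_2\}+\{P_3,Q_3\}+k^2\{P,Q\}\ \longrightarrow\ 2Q^0_{23}=-2r^2\sin2\theta
\]
as $k\to0$. So the stream function of $k^{-1}\mathbf d$ tends to $-\frac16(r^4-r^2)\sin2\theta$, and the angular component of $k^{-1}\mathbf d$ on $\partial D$ tends to $-\frac13\sin2\theta$ in $C^1$.

Fix $k$ small and then $\eta$ small. The map $\Pi$ has exactly four fixed points, all hyperbolic. Those near $\theta=0,\pi$ attract, and those near $\theta=\pm\pi/2$ repel. On a periodic streamline $[\varphi]=U\ell$, so \eqref{Darwin} gives
\[
\bar T=\frac\ell U\Big(1+\eta^2\,\ol{|\nabla\chi_1|^2}\Big)+O(\eta^3).
\]
As $k\to0$, $2k^{-2}\ol{|\nabla\chi_1|^2}$ tends to $|1+z|^2+\frac19$ on $\partial D$. This limit takes different values at $z=1$ and $z=-1$, so (H) holds. The periodic flow persists for small $G>0$ by the implicit function theorem, and (H) is an open condition. \qed

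\subsection{Proof of Theorem \ref{T3}}
The far field conditions \eqref{far} contain no rate. We first show that they force one.

\begin{lemma}\label{decay}
Let $(\rho_0,Ue_1)$ be a uniform subsonic Euler flow in $(0,\infty)\times\Sigma_+$. There are $\delta_0,\lambda,C>0$ such that every solution which is $\delta_0$-close to it in $C^{1+\beta}$, and has $(\bu',p)\to(0,p_+)$ uniformly, satisfies
\[
\|\bu'\|_{1,t}+\|p-p_+\|_{1,t}\le Ce^{-\lambda t}\quad\text{for }t\ge1 .
\]
\end{lemma}

\begin{proof}
Step 1. Write Bernoulli's law as $|\bu|=q(\K,p)$. Put $\tilde p=p-p_+$, $q_+=q(\K,p_+)$ and $\rho_+=p_+^{1/\gamma}$. Let $\Lambda=\rho|\bu|^2/(1-|\bu|^2/c^2)$, and let $\Lambda_0>0$ be its value for the uniform flow. Here $\|\cdot\|$ denotes the $L^2$ norm on a section.

The integrals of $\rho u_1^2+p$ and of $\rho u_1g(\K)$ over a section are independent of $x_1$, for any function $g$. So the left sides of the following two expansions have constant integrals:
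\begin{align*}
\rho u_1(u_1-q_+)+\tilde p&=\frac{\tilde p^2}{2\Lambda_0}-\frac{\rho_0}2|\bu'|^2+O(\delta_0)\big(\tilde p^2+|\bu'|^2\big),\\
1-\frac{\rho u_1}{\rho_+q_+}&=\frac{\tilde p}{\Lambda_0}+O(\delta_0)\big(|\tilde p|+|\bu'|\big).
\end{align*}
These are Taylor expansions at fixed $\K$, using $q_p=-1/(\rho q)$. Letting $x_1\to\infty$ shows that both integrals vanish. Hence, on every section, the three norms $\|\bu'\|$, $\|\tilde p\|$ and $\|\tilde p-\langle\tilde p\rangle\|$ are comparable.

Step 2. Put $v=\bu'/u_1$ and $\mathfrak m=\rho u_1\bu'$. The continuity equation reads
\[
(\partial_1+v\cdot\nabla')\log(\rho u_1)+\Div'v=0 .
\]
Insert $\rho u_1=\rho\,q(\K,p)(1+|v|^2)^{-1/2}$ and use that $\K$ is transported. Together with the transverse momentum equation, this gives
\[
\partial_1p=\Div'(\Lambda v)+O(\delta_0|\bu'|),\qquad \partial_1\mathfrak m+\nabla'p=O(\delta_0|\bu'|).
\]
On each section solve $\Delta'\psi=\tilde p-\langle\tilde p\rangle$ with zero Neumann data, and set $E(x_1)=\int\mathfrak m\cdot\nabla'\psi\,dx'$. Let $\mathcal Q$ be the $L^2$ projection onto gradients. Since $v$ is tangent to $\partial\Sigma_+$, the first equation gives, in $L^2$,
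\[
\nabla'\partial_1\psi=\frac{\Lambda_0}{\rho_0U^2}\,\mathcal Q\mathfrak m+O(\delta_0\|\bu'\|).
\]
Using the second equation and Step 1, we obtain for some $c_1,c_2>0$
\[
E'\ge\|\tilde p-\langle\tilde p\rangle\|^2-C\delta_0\|\bu'\|^2\ge c_1\big(\|\tilde p\|^2+\|\bu'\|^2\big)\ge c_2|E| .
\]
Since $E\to0$, it follows that $E\le0$ and $|E|\le Ce^{-c_2x_1}$. Thus $\int_t^\infty(\|\tilde p\|^2+\|\bu'\|^2)\,dx_1\le Ce^{-c_2t}$. Interpolation with the $C^{1+\beta}$ bound finishes the proof.
\end{proof}

(a) Suppose that there are solutions $\bu_j$, with $\eps_j\ne0$, which satisfy \eqref{far} and converge to the background flow in $C^{1+\beta}$. Lemma \ref{decay} applies far out in both ends, uniformly in $j$; for the upstream end, reflect $x_1$ and reverse the flow. So the slope fields $\bu_j'/u_{j,1}$ decay exponentially in $C^1$. Consequently the streamlines can be labelled by their upstream limits $y$. The maps from labels to positions on a section are $C^1$ diffeomorphisms with derivatives bounded independently of the section. On the streamline with label $y$ we have $\K=\bar\K+\eps_jb(y)$.

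Let $T_{j,X}(y)$ be the travel time from $x_1=-X$ to $x_1=X$. By Lemma \ref{decay},
\[
T_{j,X}-\frac{X}{q(\K,p_{j,-})}-\frac X{q(\K,p_{j,+})}=\tau_j(y)+O(e^{-\lambda X})
\]
for some continuous function $\tau_j$, uniformly in $j$.

Take any closed $C^1$ curve $\mathcal C$ of labels. Its images on the sections $x_1=\pm X$ have bounded length, so the circulations around them tend to zero as $X\to\infty$. The two subtracted terms are functions of $b$, so their integrals against $db$ vanish. Lemma \ref{Kelvin} therefore gives $\eps_j\oint_{\mathcal C}\tau_j\,db=0$.

As $j\to\infty$, the streamlines converge to those of $\bar\bu$, and the exponential bounds are uniform. Hence $\tau_j\to\tau$ uniformly. It follows that $\oint_{\mathcal C}\tau\,db=0$ for every $\mathcal C$. This means $db\wedge d\tau\equiv0$, a contradiction.

(b) Pull the problem back to the cylinder. By \eqref{linest}, the implicit function theorem applies in spaces with the weight $e^{\lambda|s|}$, for small $\lambda$. It gives
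\[
\nabla\varphi\circ(\mathrm{id}+\eta\Xi)=Ue_1+\eta\nabla\phi+O(\eta^2e^{-\lambda|x_1|}).
\]
Here $\nabla\phi$ and its derivatives decay exponentially, and
\[
(1-M^2)\partial_1^2\phi+\Delta'\phi=0,\qquad \partial_{\bn_w}\phi=U\partial_1(\Xi\cdot\bn_w)\ \text{ on the wall}.
\]
The function $\varphi-Ux_1$ tends to a constant at each end. So \eqref{Darwin} yields
\[
\tau=\text{const}+\eta^2U^{-3}g+o(\eta^2),\qquad g(y)=\int_\R|\nabla\phi(x_1,y)|^2\,dx_1 .
\]
Using the equation and integrating by parts in $x_1$,
\[
\Delta'g=2\int_\R|\nabla\nabla'\phi|^2+(1-M^2)|\nabla\partial_1\phi|^2\,dx_1 .
\]
If $g$ were constant, then $\nabla^2\phi=0$, and so $\nabla\phi=0$ by the decay. The boundary condition and the compact support of $\Xi$ would give $\Xi\cdot\bn_w\equiv0$. Thus $g$ is not constant, and neither is $\tau$ for small $\eta\neq0$. Changing $b$ slightly near a point where $d\tau\ne0$ shows that the condition in (a) is dense, and it is clearly open. \qed

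\subsection{Proof of Theorem \ref{T4}}
Write $\bu=q\mathbf t+v_2\bn+v_3\mathbf b$. Tangency to the two faces implies that, on $\Gamma$,
\[
v=0,\qquad (D_yv)\,d_i=\mu_id_i\quad(i=1,2)
\]
for some continuous functions $\mu_i(s)$. By \eqref{Crocco} and \eqref{sector}, $q(0)\ne0$. Replacing $\bu$ by $-\bu$ if necessary, assume $q(0)>0$. Let $I\ni0$ be the maximal interval on which $q>0$ along $\Gamma$. All functions below are evaluated on $\Gamma$, a prime means $d/ds$, and positive constants may depend on the solution.

Step 1. Define $h_i$ on $I$ by $qh_i'=\mu_ih_i$ and $h_i(0)=1$, and put $\xi=\frac12\log(h_1/h_2)$. The linearized streamline map multiplies $d_i$ by $h_i$. Since $\K$ is transported, $b_i=d_i\cdot\nabla_y\K$ satisfies $b_ih_i=b_i(0)$. The continuity equation gives $(\rho q)'+\rho(\mu_1+\mu_2)=0$, so $\rho qh_1h_2$ is constant. Therefore
\begin{equation}\label{bi}
b_1\le0,\qquad b_2=c_0\,e^{\xi}\sqrt{\rho q}\quad\text{with }c_0>0 .
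\end{equation}
The components of the vorticity in the frame $(\mathbf t,\bn,\mathbf b)$ are
\[
\omega_t=(\mu_1-\mu_2)\cot\theta=2q\xi'\cot\theta,\qquad \omega_n=\partial_3q,\qquad \omega_b=\kappa q-\partial_2q .
\]
The first formula is where the angle enters: the two wall conditions tie the streamwise vorticity to the strain.

Step 2. Let $W=\omega/\rho$. The $\mathbf t$-component of \eqref{Cauchy} is
\[
q(W_t'-\kappa W_n)=W_tq'+W_n\partial_2q+W_b\partial_3q=W_tq'+\kappa qW_n .
\]
Hence $(W_t/q)'=2\kappa W_n/q$. By \eqref{Crocco},
\[
q\,\omega_n=\partial_3\K=\frac{b_2-b_1\cos\theta}{\sin\theta}.
\]
So $Y=\xi'/\rho$ is $C^1$. By \eqref{bi} and the upper bounds for $\rho$ and $q$,
\begin{equation}\label{ODE}
Y'=\frac{\kappa\,(b_2-b_1\cos\theta)}{\rho q^2\cos\theta}\ge c_1\kappa\,e^{\xi}.
\end{equation}
Moreover, \eqref{Crocco} and \eqref{bi} give
\begin{equation}\label{om}
|\omega|\ge b_2/q\ge c_1e^{\xi}q^{-1/2}.
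\end{equation}

Step 3. By \eqref{ODE}, $Y$ is nondecreasing, so $\xi$ is bounded below near any finite endpoint of $I$. At such an endpoint $q\to0$, and \eqref{om} would contradict $\bu\in C^1(\ol\Om)$. Thus $I=\R$.

Since $\kappa\not\equiv0$, the function $Y$ is not constant. So it is positive for large $s$, or negative for large $-s$. Inequality \eqref{ODE} keeps its form under $s\to-s$, so we may assume the first case. Then $\xi\ge c_2s-C$ for $s>0$, and \eqref{om} proves (a).

Under the hypothesis of (b), $\kappa e^{\xi/2}\ge1$ for large $s$. Then $Y'\ge c_1e^{\xi/2}$, and so $(Y^2)'\ge c_3\,\xi'e^{\xi/2}$. Integration gives $\xi'\ge c_4e^{\xi/4}$ for large $s$. Hence $\xi$ becomes infinite at a finite value of $s$, which contradicts $I=\R$. \qed

\end{document}
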